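\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\theoremstyle{definition}
\newtheorem*{assumptions*}{Assumptions}
\newtheorem*{definition*}{Definition}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
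\DeclareMathOperator{\ord}{O}
\DeclareMathOperator{\osmall}{o}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Sharp asymptotics for Jaynes--Cummings type models]{Sharp asymptotics of large eigenvalues of\\ Jaynes--Cummings type models with arbitrary modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B36; Secondary 47A75, 81Q20}
\keywords{Jacobi matrices, Jaynes--Cummings model, Bohr--Sommerfeld rule}

\begin{abstract}
We study Jacobi matrices with diagonal entries $k+v(k)$ and off-diagonal entries of order $k^\gamma$. Boutet de Monvel and Zielinski described the large eigenvalues when $v$ is periodic with small oscillation and $\gamma\le1/2$. We remove the smallness condition, treat the whole range $0<\gamma\le1$, and prove a three-term formula whose remainder is optimal for each $\gamma$. We also compute the fourth term.
\end{abstract}
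\maketitle

\section{Introduction}
\subsection{Jaynes--Cummings type models}

Let $J$ be the operator in $l^2(\mathbb N^*)$ given by
\begin{equation}\label{J}
(Jy)(k)=(k+v(k))y(k)+a(k)y(k+1)+a(k-1)y(k-1),\qquad a(0)=y(0)=0,
\end{equation}
where $v$ is real and bounded and $a(k)>0$ for $k\ge1$. Put $\delta a(k)=a(k+1)-a(k)$. We always assume
\begin{equation}\label{A0}
a(k)\asymp k^\gamma\ \text{ with }0<\gamma\le1,\qquad\limsup_{k\to\infty}|\delta a(k)|<\tfrac12 .
\end{equation}
The off-diagonal part then has relative bound less than $1$ with respect to the diagonal. So $J$ is self-adjoint on $\{y:(ky(k))_k\in l^2\}$, is bounded below, and has compact resolvent. Its eigenvalues are denoted $\lambda_1(J)<\lambda_2(J)<\dots$. The regularity hypothesis of Boutet de Monvel and Zielinski \cite{BZ17} is
\begin{equation}\label{H2}
\delta a(k)=\ord(k^{\gamma-1}),\qquad\delta^2a(k)=\ord(k^{\gamma-2}).
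\end{equation}
For $\gamma<1$ it implies the second condition in \eqref{A0}. A periodic $v$ can be written
\begin{equation}\label{v}
v(k)=\av v+\sum_{\omega\in\Omega}c_\omega\ee^{\ii\omega k},\qquad\Omega=2\pi-\Omega\subset(0,2\pi)\text{ finite},\quad c_{2\pi-\omega}=\bar c_\omega .
\end{equation}

We interpolate $a$ by $A(x)=\sum_ka(k)M(x-k-\frac12)$, where $M$ is the convolution of five copies of $\mathbf 1_{[-1/2,1/2]}$. For large $\lambda$ let $K=K(\xi,\lambda)$ be the solution of $K+2A(K)\cos\xi=\lambda$, and set
\[
I(\lambda)=\frac1\pi\int_0^\pi K\,\dd\xi,\qquad\Phi_\omega(\lambda)=2\int_0^{\omega/2}K\,\dd\xi .
\]
Since $I'\asymp1$, the Bohr--Sommerfeld equation $I(\ell(n))=n$ defines $\ell(n)$ for large $n$. Finally, put
\begin{equation}\label{f}
f_\omega(\lambda)=\frac{c_\omega}{I'(\lambda)}\,\frac{\partial_\lambda K(\omega/2,\lambda)}{\sqrt{\pi\,\partial_\xi K(\omega/2,\lambda)}}\;\ee^{\ii\Phi_\omega(\lambda)+\ii\pi/4},\qquad\rr_1(n)=\sum_{\omega\in\Omega}\Re f_\omega(\ell(n)).
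\end{equation}
Note that $f_\omega(\ell(n))=\ord(n^{-\gamma/2})$.

\begin{theorem}[three terms]\label{thm:1}
Assume \eqref{A0} and \eqref{H2}, and let $v$ be any real periodic sequence.
\begin{enumerate}[\rm(a)]
\item As $n\to\infty$,
\begin{equation}\label{E3}
\lambda_n(J)=\ell(n)+\av v+\rr_1(n)+\ord(n^{-\gamma}+n^{4\gamma/3-2}).
\end{equation}
In particular the remainder is $\ord(n^{-\gamma})$ for $\gamma\le6/7$. If $\delta^3a(k)=\ord(k^{\gamma-3})$, it is $\ord(n^{-\gamma})$ for all $\gamma\le1$.
\item For every $\gamma\in(0,1]$ there is such an operator for which \eqref{E3} fails with $\osmall$ in place of $\ord$.
\item For $\gamma\le1/2$, formula \eqref{E3} reads
\begin{multline}\label{Esmall}
\lambda_n(J)=n+\av v+a(n-1)^2-a(n)^2\\
+\sum_{\omega\in\Omega}c_\omega\ee^{\ii\omega n+2\ii a(n)\delta a(n)\sin\omega}\,\frac{\cos\bigl(4a(n)\sin\frac\omega2-\frac\pi4\bigr)}{\sqrt{2\pi a(n)\sin\frac\omega2}}+\ord(n^{-\gamma}).
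\end{multline}
\end{enumerate}
\end{theorem}

The constant $1/2$ in \eqref{A0} is the natural limit of the problem. For $a(k)=a_1k$ with $a_1\ge1/2$ and $v=0$, the matrix is that of Laguerre or Meixner--Pollaczek polynomials and has continuous spectrum. No bounded $v$ can then make the resolvent compact.

\subsection{Earlier results}

\subsubsection*{General periodic modulations}
Theorem 1.2 of \cite{BZ17} gives the first line of \eqref{Esmall} with remainder $\ord(n^{-\gamma/2}\ln n)$. It assumes $\gamma\le1/2$ and, $N$ being the period,
\begin{equation}\label{H1}
\max_k|v(k)-\av v|<\tfrac12\ \text{ if }N=2,\qquad\max_k|v(k)-\av v|<\tfrac1{\pi\sqrt N}\ \text{ if }N\ge3.
\end{equation}
The closest result to ours is Theorem 1.2 of the sequel \cite{BZ21}. Under the same two restrictions it gives \eqref{Esmall} with remainder $\ord(n^{-\gamma+\epsilon})$ for each $\epsilon>0$. The oscillating term in \eqref{Esmall} is thus due to these authors.

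\subsubsection*{Special models}
For the quantum Rabi model, $a(k)=a_1\sqrt k$ and $N=2$, condition \eqref{H1} is not needed in \cite{Yan} or in \cite[Theorem 1.1]{BZ21}. The two-photon Rabi model is an example with $\gamma=1$ and $N=2$. Three-term formulas for it appear in \cite{BZ24,Ian}, with remainder $\ord(n^{-1}\ln n)$ in \cite{BZ24}. For $v=0$ and $\gamma<1$, the estimate $\lambda_n(J)=n+\ord(n^{2\gamma-1})$ is contained in \cite{BJZ}.

\subsection{A four-term formula}

The general result needs less than \eqref{H2}, and does not need periodicity.

\begin{assumptions*}
Let $\beta\ge\gamma$.
\begin{enumerate}
\item[(A$_2$)] \eqref{A0} holds and $\delta^2a(k)=\ord(k^{-\beta})$.
\item[(A$_3$)] (A$_2$) holds and $\delta^3a(k)=\ord(k^{-\beta-\gamma})$.
\end{enumerate}
\end{assumptions*}

The derivative $A^{(j)}(x)$ is an average of values $\delta^ja(k)$ with $k$ near $x$, and $M$ is even. Hence under (A$_p$) there is $s_0<1/2$ such that, for large $k$ and $x$,
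\begin{equation}\label{interp}
\begin{gathered}
A(k+\tfrac12)=a(k)+\ord(k^{-\beta}),\qquad|A'(x)|\le s_0,\qquad A''(x)=\ord(x^{-\beta}),\\
A'''(x)=\ord(x^{-\beta-\gamma})\quad\text{if }p=3.
\end{gathered}
\end{equation}

\begin{theorem}[four terms]\label{thm:2}
Assume \emph{(A$_p$)} with $p\in\{2,3\}$. Let $v$ be of the form \eqref{v}, with arbitrary frequencies and coefficients. Then
\begin{equation}\label{E4}
\lambda_n(J)=\ell(n)+\av v+\rr_1(n)+\rr_2(n)+\ord(n^{-3\gamma/2}\ln n)+
\begin{cases}\ord(n^{\gamma/3-\beta})&\text{if }p=2,\\ \ord(n^{-\beta})&\text{if }p=3,\end{cases}
\end{equation}
where, all functions being evaluated at $\ell(n)$,
\begin{equation}\label{r2}
\rr_2(n)=\rr_1(n)\sum_{\omega}(\pi I'-\Phi_\omega')\Im f_\omega-\pi I'\sum_{\omega<\omega'}\Im\bigl(f_\omega\bar f_{\omega'}\bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:2} $\Rightarrow$ Theorem \ref{thm:1} (a)]
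Take $\beta=2-\gamma$ and note that $\rr_2(n)=\ord(n^{-\gamma})$. The additional bound on $\delta^3a$ implies (A$_3$).
\end{proof}

\begin{remarks*}
(i) The proof applies to any $C^p$ function $A$ satisfying \eqref{interp}. Two such functions, and their first derivatives, differ by $\ord(x^{-\beta})$. So the choice affects $\ell$, $\rr_1$ and $\rr_2$ only by $\ord(n^{-\beta})$.

(ii) If $v$ is any real almost periodic sequence, uniform approximation and the min-max principle give $\lambda_n(J)-\ell(n)\to\av v$ under (A$_2$).

(iii) After an affine change of the energy, the two-photon model has $a(k)=a_1\sqrt{(k+c)(k+c+1/2)}$ with $a_1<1/2$, so we may take $\beta=3$. The three-term remainder is then $\ord(n^{-1})$ and the four-term remainder is $\ord(n^{-3/2}\ln n)$.
\end{remarks*}

\subsection{Plan of the paper}

The proofs in \cite{BZ17,BZ21} rest on trace estimates. We construct approximate eigenvectors instead, following the scheme
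\[
\text{Prop.~\ref{prop:local} \& Prop.~\ref{prop:z}}\implies\text{Prop.~\ref{prop:quasi}}\implies\text{Prop.~\ref{prop:label}}\implies\text{Thm.~\ref{thm:2}}.
\]
Section \ref{sec:2} gives local approximate solutions for $v=0$. Section \ref{sec:3} computes the phase shift caused by $v$. Section \ref{sec:4} assembles an approximate eigenvector, and Section \ref{sec:5} finds the index of the corresponding eigenvalue. Sections \ref{sec:6} and \ref{sec:7} finish the proofs of the two theorems.

Several tools are classical. We use Langer's transformation \cite{Olv}, adapted to recurrences in \cite{GBV,WW}, and the discrete Bohr--Sommerfeld rule (see \cite{Br}). We also use Pr\"ufer-type variables as in \cite{KLS}, one step of successive diagonalization in the spirit of \cite{JN}, and the Kato--Temple inequality \cite{Ka}.

\subsection{Notations}

On sequences indexed by $\mathbb Z$ we put $(Sy)(k)=y(k-1)$, $(\Lambda y)(k)=ky(k)$ and $T=S+S^{-1}$. Functions of $k$ are identified with multiplication operators, and $\|\cdot\|$ is the $l^2$ norm. The letters $c,C$ denote positive constants independent of $n$ and $\lambda$. We write $\|g\|_\BV$ for the sum of $\sup|g|$ and the total variation of $g$.

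We use two standard estimates on intervals of length $\ord(\mu)$, where $\mu\ge1$. If $\omega\notin2\pi\mathbb Z$ and $|\varphi''|\asymp1/\mu$, then
\begin{equation}\label{vdC}
\Bigl|\sum g(k)\ee^{\ii\omega k}\Bigr|\le C_\omega\|g\|_\BV,\qquad
\Bigl|\sum g(k)\ee^{\ii\varphi(k)}\Bigr|+\Bigl|\int g\ee^{\ii\varphi}\dd x\Bigr|\le C\mu^{1/2}\|g\|_\BV .
\end{equation}
They follow from Abel summation and van der Corput's bounds \cite[Lemma 4.4, Theorem 5.9]{Ti}.

Subtracting a constant from $J$, we assume from now on that $\av v=0$. The operator with $v=0$ is denoted $J^0$.

\section{Approximate solutions without modulation}\label{sec:2}
\subsection{Plan of Section \ref{sec:2}}
We fix a window around $\lambda$ and prove two lemmas. We then build three approximate solutions of $(J^0-\lambda)y=0$ which together cover the window.

\subsection{The window}
For large $\lambda$ put $H=J^0-\lambda$ and
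\[
\mu=A(\lambda),\quad h=1/\mu,\quad s=A'(\lambda),\quad\varepsilon=\lambda^{-\beta},\quad\eta=\varepsilon\mu,\quad q(x)=\frac{\lambda-x}{A(x)} .
\]
Let $q_\omega=2\cos\frac\omega2$. Fix a small $\tau>0$ with $(2+2\tau)s_0<1$ and $|q_\omega|<2-3\tau$ for $\omega\in\Omega$. For a constant $|q|\le2+2\tau$, the map $x\mapsto x+qA(x)$ has derivative $\asymp1$ for large $x$. Hence
\[
\cW=\{x:|q(x)|\le2+\tau\}
\]
is an interval of length $\asymp\mu$ on which $x\asymp\lambda$ and $-q'=(1+qA')/A\asymp h$. Within bounded distance of $\cW$ we have
\begin{equation}\label{local}
\begin{gathered}
A\asymp\mu,\qquad|A'|\le s_0,\qquad A''=\ord(\varepsilon),\qquad A'''=\ord(\varepsilon h)\ \text{ if }p=3,\\
a(k)=A(k+\tfrac12)+\ord(\varepsilon),\qquad\eta=\ord(1).
\end{gathered}
\end{equation}
The constructions of Sections \ref{sec:2}--\ref{sec:4} use only these bounds and $\mu\to\infty$. We set
\[
\cE=\varepsilon\mu^{1/3}\ \text{ if }p=2,\qquad\cE=\varepsilon\ \text{ if }p=3,\qquad\varpi=(h^{2/3}+|4-q^2|)^{p-3}.
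\]

\begin{definition*}
A function of $x$ is \emph{regular} if it equals $b(s,q(x))+\ord(\eta)$, where $b$ is smooth and does not depend on $A$ or $\lambda$.
\end{definition*}

We have $A'=s+\ord(\eta)$. Taylor's formula gives $A=\mu-sqA+\ord(\eta\mu)$, that is,
\begin{equation}\label{hA}
hA=(1+sq)^{-1}+\ord(\eta).
\end{equation}
Also $q''=-(2q'A'+qA'')/A$. So if $G$ is a smooth function of $(hA,q)$, then $\mu^j\partial_x^jG$ is regular for $j=0,1,2$.

The turning points $x_-<x_+$ are defined by $q(x_\pm)=\mp2$. Between them we define $\xi(x)\in[0,\pi]$ by $q=2\cos\xi$, so that $x=K(\xi,\lambda)$, and
\[
\theta(x)=\frac\pi4+\int_{x_-}^x\xi,\qquad\theta_+(x)=\frac\pi4+\int_x^{x_+}(\pi-\xi),\qquad\phi=\frac{\ee^{\ii\theta}}{\sqrt{A\sin\xi}} .
\]
Let $x_\omega=K(\omega/2,\lambda)$. Integration by parts gives
\begin{equation}\label{theta}
\theta_+(x)=\theta(x)+\pi(I(\lambda)-x),\qquad2\theta(x_\omega)-\omega x_\omega=\tfrac\pi2-\Phi_\omega(\lambda).
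\end{equation}
We cover $\cW$ by $\cW_\pm=\{|q\pm2|\le\tau\}$ and $\cB=\{|q|\le2-\tau/4\}$.

\subsection{A change of variable}\label{sec:23}
Fix $x_*\in\cW$ and use the variable $X=h(x-x_*)$, $|X|\le c$. Write $\tilde A(X)=hA(x)$, so that $q=(q(x_*)\tilde A(0)-X)/\tilde A$. Let $\tilde A_0$ be the Taylor polynomial of $\tilde A$ at $0$ of degree $p-1$. If $Q$ is a smooth function of $(\tilde A,q)$, let $Q_0$ be the function obtained by replacing $\tilde A$ by $\tilde A_0$ throughout. For small $c$, all derivatives of $Q_0$ are uniformly bounded, and by \eqref{local}
\begin{equation}\label{rough}
|\partial_X^j(Q-Q_0)|\le C\eta|X|^{p-j},\qquad j\le2.
\end{equation}

\begin{lemma}\label{lem:Z}
Suppose that $Q(0)=0$ and $Q'(0)\asymp1$, and let $\nu\in\{\frac12,1\}$. Define the increasing function $Z$ by $Z(0)=0$ and $|Z|^\nu Z'=|Q|^\nu$, and define $Z_0$ from $Q_0$ in the same way. For $|X|\le c$ with $c$ small, $Z_0$ is a smooth function of $X$ and of the coefficients of $\tilde A_0$, we have $Z',Z_0'\asymp1$, and
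\[
|\partial_X^j(Z-Z_0)|\le C\eta|X|^{p-j},\qquad j\le3,\quad X\ne0 .
\]
\end{lemma}

\begin{proof}
Put $m=(Q/X)^\nu\asymp1$ and $L(X)=(1+\nu)\int_0^1t^\nu m(tX)\,\dd t$. Then $Z=XL^{1/(1+\nu)}$, and the same holds with subscripts $0$. This proves the first two assertions. By \eqref{rough}, $(X\partial_X)^j(m-m_0)=\ord(\eta|X|^{p-1})$ for $j\le2$, and the same bound follows for $L-L_0$. Since $XL'=(1+\nu)(m-L)$, it holds for $L-L_0$ with $j=3$ as well. The chain rule completes the proof.
\end{proof}

\subsection{From a differential equation to the recurrence}
The functions $P=\xi^2$ and $\varsigma=\xi^{-1}\sin\xi$ of $q=2\cos\xi$ extend analytically to $q>-2$, with $\varsigma>0$. We consider estimates of the form
\begin{equation}\label{res}
(Hy)(k)=h\bigl(b_0y(k)+b_1y(k+1)\bigr)+\ord\bigl((h^2+\varepsilon\varpi(k))(|y(k)|+|y(k+1)|)\bigr),
\end{equation}
where $b_i=b_i(s,q(k))$ are real and smooth, and the functions $b_i$ do not depend on $A$ or $\lambda$.

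\begin{lemma}\label{lem:sample}
On a subinterval of $\cW$ where $q\ge-2+\tau/4$, let $\psi$ solve $\psi''+U\psi=0$. Suppose that $U=P+h^2(b(s,q)+\ord(\eta\varpi))$, with $b$ real, smooth and independent of $A$ and $\lambda$. Then $y=(A\varsigma)^{-1/2}\psi$ satisfies \eqref{res}.
\end{lemma}

\begin{proof}
Functions without an argument are evaluated at $k$, and primes denote $x$-derivatives. For $|t|\le1$,
\begin{align*}
U(k+t)&=P+P't+h^2(b+b_2t^2)+\ord(h^3+h^2\eta\varpi),\\
\frac{a(k-\frac12\pm\frac12)\,(A\varsigma)(k\pm1)^{-1/2}}{A\,(A\varsigma)^{-1/2}}&=1\mp\frac{\varsigma'}{2\varsigma}+h^2b_3+\ord(h^3+h^2\eta).
\end{align*}
Here $b_2,b_3$ are smooth functions of $(s,q)$, and $\mu P'$, $\mu\varsigma'$ are regular. We express $\psi(k\pm1)$ through $\psi,\psi'$ by iterating Duhamel's formula about the constant potential $P$. We insert the result into $(A\varsigma)^{1/2}A^{-1}(Hy)(k)$ and collect terms by order in $h$.

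At order zero, $\psi(k\pm1)=\frac q2\psi\pm\varsigma\psi'$, and the terms cancel. Let $e(t)=\xi^{-1}\sin\xi t$. The first-order part of $\psi(k+1)+\psi(k-1)$ is
\[
-2P'\psi'\int_0^1t\,e(t)e(1-t)\,\dd t=-P'\psi'\int_0^1e(t)e(1-t)\,\dd t=P'\,\frac{\dd\varsigma}{\dd P}\,\psi'=\varsigma'\psi' .
\]
It cancels the other first-order term, which is $-\frac{\varsigma'}{2\varsigma}\cdot2\varsigma\psi'$. The second-order part is $h^2$ times a combination of $\psi$ and $\psi'$ with real regular coefficients. The rest is $\ord(h^3+h^2\eta\varpi)(|\psi|+|\psi'|)$. To get \eqref{res}, use $h\eta=\varepsilon$ and
\[
(A\varsigma)^{-1/2}\varsigma\psi'=y(k+1)-\tfrac q2y(k)+\ord(h)(|y(k)|+|y(k+1)|).\qedhere
\]
\end{proof}

The substitution $y(k)\to(-1)^ky(k)$ changes $q$ into $-q$ in the equation. So the lemma also holds for $q\le2-\tau/4$, with $\pi-\xi$ in place of $\xi$ and a factor $(-1)^k$ in $y$.

\subsection{Main result}

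\begin{proposition}\label{prop:local}
The function $\phi$ satisfies \eqref{res} on $\cB$. There are real sequences $u_\pm$ which satisfy \eqref{res} on $\cW_\pm$, are $\ord(\ee^{-c\mu})$ where $|q|\ge2+\tau/2$, and obey
\begin{equation}\label{env}
|u_\pm|\le Ch^{1/2}(h^{2/3}+|4-q^2|)^{-1/4}.
\end{equation}
On the part of $\cW_\pm$ where $q$ lies in a fixed compact subset of $(-2,2)$,
\begin{equation}\label{match}
u_-=\Im\bigl((1+\ii hm_-)\phi\bigr)+\ord(h^{5/2}),\qquad u_+=\Im\bigl((1+\ii hm_+)\ee^{\ii\pi I(\lambda)}\phi\bigr)+\ord(h^{5/2}),
\end{equation}
with $m_\pm$ real and regular.
\end{proposition}

\begin{proof}
The function $\xi^{-1/2}\ee^{\ii\theta}$ solves $\psi''+U\psi=0$ with $U=P+\frac{\xi''}{2\xi}-\frac34(\xi'/\xi)^2$. So Lemma \ref{lem:sample} applies to $\phi$.

Next apply Lemma \ref{lem:Z} with $x_*=x_-$, $Q=P$ and $\nu=\frac12$. We take $\tau$ so small that its range covers $\cW_-$. Let $\vartheta\in C_0^\infty(-1,1)$ equal $1$ near $0$, and put
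\[
\hat Z=Z+\vartheta(h^{-2/3}X)(Z_0-Z).
\]
Then $\hat Z\in C^3$ and $|\partial_X^j(\hat Z-Z_0)|\le C\eta(h^{2/3}+|X|)^{p-j}$ for $j\le3$. Define
\begin{equation}\label{airy}
\psi=\sqrt\pi\,h^{-1/6}(\hat Z')^{-1/2}\operatorname{Ai}(-h^{-2/3}\hat Z),\qquad u_-=(A\varsigma)^{-1/2}\psi .
\end{equation}
As a function of $x$, $\psi$ solves $\psi''+U\psi=0$ with $U=\hat Z\hat Z'^2+\frac12h^2\{\hat Z,X\}$, where the braces denote the Schwarzian derivative. The first term of $U$ equals $P$ for $|X|\ge h^{2/3}$, and equals $P+\ord(\eta h^{2p/3})=P+\ord(h^2\eta\varpi)$ otherwise. Moreover $\{\hat Z,X\}=\{Z_0,X\}+\ord(\eta\varpi)$.

Up to $\ord(\eta)$ the coefficients of $\tilde A_0$ are those of $(1+2s)^{-1}+sX$, and $X=2\tilde A(0)-q\tilde A$ is regular. Hence $\{Z_0,X\}$ is regular, and Lemma \ref{lem:sample} applies.

The decay and \eqref{env} are the usual bounds for $\operatorname{Ai}$. With $\Theta=\frac23\zeta^{3/2}\to\infty$ one has \cite[Ch.~11]{Olv}
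\[
\sqrt\pi\,\zeta^{1/4}\operatorname{Ai}(-\zeta)=\sin(\Theta+\tfrac\pi4)-\tfrac5{72\Theta}\cos(\Theta+\tfrac\pi4)+\ord(\Theta^{-2}).
\]
Here $\Theta=\theta-\frac\pi4$, and $h\Theta$ is regular because $h\partial_\xi K$ is regular. This gives \eqref{match} for $u_-$. The sequence $u_+$ is built in the same way from $(\pi-\xi)^2$, with $X$ reversed and with a factor $(-1)^k$. Its phase is $\theta_+$, which we convert by \eqref{theta}.
\end{proof}

\section{The phase shift due to the modulation}\label{sec:3}
\subsection{Plan of Section \ref{sec:3}}
The frequency $\omega$ of $v$ resonates with $\phi^2$ at the point $x_\omega$. Proposition \ref{prop:z} gives the total effect of these resonances. We derive it from estimates of linear and quadratic oscillatory sums.

\subsection{Main result}
Fix an even smooth real function $\chi$ of $q$, equal to $1$ for $|q|\le2-2\tau$ and to $0$ for $|q|\ge2-\tau$. Let $z(k)=1$ to the left of the support of $\chi$, and
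\begin{equation}\label{z}
\delta z(k)=-\chi(q(k))\,v(k)\,\Im\bigl(z(k)\phi(k)\bigr)\,\overline{\phi(k)}.
\end{equation}
Denote by $z_\infty=z_\infty(\lambda)$ the final value of $z$. It is continuous in $\lambda$. Put
\[
\sigma_\omega=-\pi I'(\lambda)\overline{f_\omega(\lambda)}=\ord(h^{1/2}),\qquad\sigma=\sum_{\omega\in\Omega}\sigma_\omega .
\]

\begin{proposition}\label{prop:z}
We have $\sup_k|z(k)-1|=\ord(h^{1/2})$ and
\[
\arg z_\infty=-\Re\sigma-\tfrac12\Im(\sigma^2)-\sum_{\omega<\omega'}\Im(\bar\sigma_\omega\sigma_{\omega'})+\ord(h^{3/2}\ln\mu+\cE).
\]
\end{proposition}

In this section all indices lie in $\cB$. Put $g=\chi/(2A\sin\xi)$, $\varphi_\omega=2\theta-\omega x$, and
\[
D(k)=\sum_{j<k}g(j)v(j),\qquad F_\omega(k)=\bar c_\omega\sum_{j<k}g(j)\ee^{\ii\varphi_\omega(j)},\qquad F=\sum_\omega F_\omega .
\]
Then \eqref{z} becomes
\begin{equation}\label{z2}
\delta z=\ii\,(z\,\delta D-\bar z\,\delta\bar F).
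\end{equation}
We have $g^{(j)}=\ord(h^{1+j})$ for $j\le2$, $\varphi_\omega''\asymp h$, $\varphi_\omega'''=\ord(h^2)$ and $|\varphi_\omega'|=|2\xi-\omega|\le2\pi-c$. Let $\cR=h^{3/2}+\varepsilon\ln\mu$ if $p=2$, and $\cR=h^{3/2}+\varepsilon$ if $p=3$. Thus $\cR=\ord(h^{3/2}+\cE)$ and $\cR=\ord(h\ln\mu)$.

\subsection{Linear sums}
Fix $\omega\in\Omega$ and write $\varphi=\varphi_\omega$. Let $t(x)$ be the increasing function with $t^2/2=\varphi-\varphi(x_\omega)$. Near $x_\omega$ it equals $h^{-1/2}Z$, where $Z$ is given by Lemma \ref{lem:Z} with $Q=\varphi'$ and $\nu=1$. Hence $t'\asymp h^{1/2}$ and $t''=\ord(h^{3/2})$ on $\cB$. Put
\[
\alpha=\frac{g(x_\omega)}{t'(x_\omega)}\asymp h^{1/2},\qquad E(t)=\int_{-\infty}^t\ee^{\ii r^2/2}\dd r,\qquad\Gamma=\frac g{\ee^{\ii\varphi'}-1}-\frac\alpha{\ii t}.
\]
Recall that $E(\infty)=2E(0)=\sqrt{2\pi}\,\ee^{\ii\pi/4}$ and
\begin{equation}\label{fresnel}
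E(t)=E(\infty)\mathbf 1_{t>0}+\ee^{\ii t^2/2}/(\ii t)+\ord(|t|^{-3}).
\end{equation}
At $x_\omega$ we have $g=\partial_\lambda K/\partial_\xi K$ and $t'^2=2/\partial_\xi K$. So \eqref{f} and \eqref{theta} give $\sigma_\omega=\bar c_\omega\alpha\ee^{\ii\varphi(x_\omega)}E(\infty)$.

\begin{lemma}\label{lem:lin}
With a suitable value of $\Gamma(x_\omega)$, we have $\Gamma=\ord(h)$ and
\begin{equation}\label{Fk}
F_\omega(k)=\bar c_\omega\bigl(\alpha\ee^{\ii\varphi(x_\omega)}E(t(k))+\Gamma(k)\ee^{\ii\varphi(k)}\bigr)+\ord(\cR).
\end{equation}
The variation of $\Gamma$ on $\{|x-x_\omega|\ge1\}$ is $\ord(h+\cR)$.
\end{lemma}

\begin{proof}
Apply Poisson's formula to $g\ee^{\ii\varphi}\mathbf 1_{x<k}$. After two integrations by parts, the term of index $m\neq0$ is
\[
\frac{g(k)\ee^{\ii\varphi(k)}}{\ii(\varphi'(k)+2\pi m)}+\ord(h^2/m^2).
\]
The partial fraction expansion of the cotangent then gives
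\begin{equation}\label{poisson}
\sum_{j<k}g(j)\ee^{\ii\varphi(j)}=\int_{-\infty}^kg\ee^{\ii\varphi}\dd x+g(k)\ee^{\ii\varphi(k)}\Bigl(\frac1{\ee^{\ii\varphi'(k)}-1}-\frac1{\ii\varphi'(k)}\Bigr)+\ord(h^2).
\end{equation}
Let $\tilde\Gamma=g/(\ii\varphi')-\alpha/(\ii t)$. Then $\|\Gamma-\tilde\Gamma\|_\BV=\ord(h)$ and
\begin{equation}\label{ibp}
g\ee^{\ii\varphi}=\alpha t'\ee^{\ii\varphi}+\tilde\Gamma\,(\ee^{\ii\varphi})' .
\end{equation}
Use the notation of Section \ref{sec:23} with $x_*=x_\omega$, and put $\tilde g=\mu g$. For $|X|\le c$,
\[
\ii\mu\tilde\Gamma=\frac{\tilde g}Q-\frac{\tilde g(0)}{Z'(0)Z},\qquad Q'(0)=Z'(0)^2 .
\]
If $\tilde g,Q,Z$ are replaced by $\tilde g_0,Q_0,Z_0$, the poles cancel and the result is smooth. By \eqref{rough} and Lemma \ref{lem:Z} we can therefore write $\tilde\Gamma=\Gamma_0+\Gamma_1$, where
\[
\partial_x^j\Gamma_0=\ord(h^{1+j})\quad(j\le2),\qquad\Gamma_1=\ord(\varepsilon),\qquad\partial_x\Gamma_1=\ord(\varepsilon h|X|^{p-3}).
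\]
We set $\Gamma_1(x_\omega)=0$. For $|X|\ge c$ the function $\tilde\Gamma$ itself obeys the bounds on $\Gamma_0$. This proves the assertions about $\Gamma$.

Now integrate \eqref{ibp} from the left end of $\cB$ to $k$. Integrate the last term by parts, except for the contribution of $\Gamma_1$ on $|x-x_\omega|\le1$. That contribution and the boundary terms it leaves are $\ord(\varepsilon)$. By \eqref{fresnel} the terms at the left end of $\cB$ add up to $\ord(h^2)$. By \eqref{vdC} the integrals of $\Gamma_0'\ee^{\ii\varphi}$, and of $\tilde\Gamma'\ee^{\ii\varphi}$ over $|X|\ge c$, are $\ord(h^{3/2})$. Finally $\int_{|x-x_\omega|\ge1}|\Gamma_1'|=\ord(\cR)$. With \eqref{poisson} this gives \eqref{Fk}.
\end{proof}

Put $G_\omega(k)=F_\omega(k)-\sigma_\omega\mathbf 1_{k>x_\omega}$. From \eqref{fresnel} and \eqref{Fk} we get
\begin{align}
|G_\omega(k)|&\le C(\mu^{1/2}+|k-x_\omega|)^{-1}+C\cR,\label{G1}\\
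G_\omega(k)&=\frac{\delta F_\omega(k)}{\ee^{\ii\varphi_\omega'(k)}-1}+\ord(\cR)\qquad\text{if }|k-x_\omega|\ge c\mu .\label{G2}
\end{align}
Summation by parts and \eqref{vdC} give
\begin{equation}\label{D}
D(k)=g(k)\sum_\omega\frac{c_\omega\ee^{\ii\omega k}}{\ee^{\ii\omega}-1}+\ord(h^2).
\end{equation}

\subsection{Quadratic sums}

\begin{lemma}\label{lem:quad}
$\displaystyle\Im\sum_k\bar F\,\delta F=\sum_{\omega<\omega'}\Im(\bar\sigma_\omega\sigma_{\omega'})+\ord(\cR)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\omega\ne\omega'$. Then $|x_\omega-x_{\omega'}|\asymp\mu$, and by \eqref{G1}
\[
\sum_k\bar F_\omega\,\delta F_{\omega'}=\mathbf 1_{\omega<\omega'}\,\bar\sigma_\omega\sigma_{\omega'}+\sum_k\bar G_\omega\,\delta F_{\omega'}+\ord(\cR).
\]
Split the last sum at the midpoint of $x_\omega$ and $x_{\omega'}$. On the part containing $x_{\omega'}$, insert \eqref{G2}. Up to $\ord(\cR)$ we obtain a sum of $\ee^{\ii(\omega-\omega')k}$ against an amplitude of $\BV$ norm $\ord(h^2)$, and this sum is $\ord(h^2)$.

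On the other part $\delta F_{\omega'}=\delta G_{\omega'}$, and we sum by parts. The boundary terms and the jump of $G_\omega$ at $x_\omega$ contribute $\ord(h^{1/2}(h+\cR))$. The remaining sum of $\delta\bar F_\omega(k)\,G_{\omega'}(k+1)$ is $\ord(\cR)$, again by \eqref{G2} and \eqref{vdC}.

\step2 Let $\omega=\omega'$. By \eqref{Fk}, $\sum_{k>x_\omega}\delta F_\omega=\frac12\sigma_\omega+\ord(h+\cR)$. So the term $\sigma_\omega\mathbf 1_{k>x_\omega}$ of $F_\omega$ contributes $\ord(\cR)$ to the imaginary part. Put
\[
Y(t)=-\operatorname{sgn}(t)\,\Im\Bigl(\ee^{\ii t^2/2}\int_{|t|}^\infty\ee^{-\ii r^2/2}\dd r\Bigr).
\]
This function is odd, has bounded variation, and satisfies $Y(t)=1/t+\ord(|t|^{-3})$. By \eqref{Fk},
\[
\Im\sum_k\bar F_\omega\,\delta F_\omega=|c_\omega|^2\sum_kg\,\bigl(\alpha Y(t)+\Im\bar\Gamma\bigr)+\ord(\cR),\qquad\Im\bar\Gamma=\frac g2\cot\frac{\varphi'}2-\frac\alpha t .
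\]
The summand is $\ord(h^{3/2})$, and so is its variation on $\{|x-x_\omega|\ge1\}$. Up to $\ord(h^{3/2})$ the last sum therefore equals
\[
\alpha\;\mathrm{p.v.}\!\int\frac g{t'}\Bigl(Y(t)-\frac1t\Bigr)\dd t+\frac12\,\mathrm{p.v.}\!\int g^2\cot\Bigl(\xi-\frac\omega2\Bigr)\dd x .
\]
Extend $g/t'$ by zero to all real $t$. Then $g/t'=\alpha+\ord(h|t|)$. Since $Y-1/t$ is odd and $t(Y-1/t)$ is integrable, the first term is $\ord(h^{3/2})$. The second term equals
\[
\frac14\,\mathrm{p.v.}\!\int_0^\pi\frac{\chi(2\cos\xi)^2\cot(\xi-\frac\omega2)}{\sin\xi}\,\frac{\dd\xi}{A+(\lambda-x)A'} .
\]
The function $A+(\lambda-x)A'$ equals $\mu$ at $x=\lambda$ and has $x$-derivative $(\lambda-x)A''=\ord(\eta)$. So its reciprocal is $h+\ord(\varepsilon)$ in the $C^1$ norm with respect to $\xi$, and we may replace it by $h$ at a cost $\ord(\varepsilon)$. The substitution $\xi\to\pi-\xi$ shows that the resulting integral changes sign when $\omega$ is replaced by $2\pi-\omega$. Since $|c_\omega|=|c_{2\pi-\omega}|$, these terms add up to zero.
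\end{proof}

\subsection{Proof of Proposition \ref{prop:z}}
Define the real-linear operator $(\cK e)(k)=\ii\sum_{j<k}(e\,\delta D-\bar e\,\delta\bar F)(j)$. Then \eqref{z2} reads $z=1+\cK z$. Since $\sum(|\delta D|+|\delta F|)=\ord(1)$, Gronwall's inequality bounds $(1-\cK)^{-1}$ uniformly on $l^\infty$. Moreover
\[
\|\cK e\|_\BV\le Ch\|e\|_{l^1},\qquad\|\cK e\|_\infty\le Ch^{1/2}\|e\|_\BV,
\]
the second bound by Abel summation. In particular $z-1=(1-\cK)^{-1}\cK1=\ord(h^{1/2})$.

Call $e$ a step sequence if it jumps only at the points $x_\omega$. For such $e$, \eqref{G1} and \eqref{D} show that $\cK e$ is the sum of a step sequence of size $\ord(h^{1/2}\|e\|_\infty)$ and the sequence $\ii(eD-\bar e\sum_\omega\bar G_\omega)$. The latter has $l^1$ norm $\ord(\|e\|_\infty\ln\mu)$. Decompose in this way $\cK1=e_1+e_1'$ and $\cK e_1=e_2+e_2'$, with step sequences $e_1,e_2$. Then, in $l^\infty$,
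\[
\cK^21=\cK e_1+\cK e_1'=\ord(h\ln\mu),\qquad\cK^31=\cK e_2+\cK e_2'+\cK^2e_1'=\ord(h^{3/2}\ln\mu).
\]
Let $z_1,z_2$ be the final values of $\cK1$ and $\cK^21$. We obtain
\[
\log z_\infty=z_1-\tfrac12z_1^2+z_2+\ord(h^{3/2}\ln\mu),
\]
where $z_1=-\ii\bar\sigma+\ord(\cR)$ by \eqref{G2} and \eqref{D}, and
\[
z_2=\sum_k\bigl(-D\,\delta D+\bar F\,\delta D-D\,\delta\bar F+F\,\delta\bar F\bigr).
\]
The first sum is real. The third is $\ord(h^{3/2})$ by \eqref{D} and \eqref{vdC}. So is the second, after summation by parts. Lemma \ref{lem:quad} gives the imaginary part of the fourth. \qed

\section{Approximate eigenvectors}\label{sec:4}
\subsection{Plan of Section \ref{sec:4}}
We glue the local solutions and then correct for the non-resonant part $(1-\chi)v$ of the modulation. The Rayleigh quotient may still contain a term of order $h$. Comparison with an exactly solvable operator shows that this term vanishes.

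\subsection{Main result}
By Proposition \ref{prop:z} and the intermediate value theorem, for large $n$ there is $\lambda_n^*=\ell(n)+\ord(h^{1/2})$ such that
\begin{equation}\label{quant}
\pi I(\lambda_n^*)=\pi n+\arg z_\infty(\lambda_n^*).
\end{equation}
In this section $\lambda=\lambda_n^*$.

\begin{proposition}\label{prop:quasi}
There is a finitely supported vector $\tilde y$ with $\|\tilde y\|\asymp1$ such that
\[
\|(J-\lambda)\tilde y\|^2=\ord(h^2+\varepsilon),\qquad\av{\tilde y,(J-\lambda)\tilde y}=\ord(h^{3/2}+\cE).
\]
\end{proposition}

\subsection{Gluing}
Choose a smooth partition $\chi_-+\chi_0+\chi_+=1$ in the variable $q$. We require $\chi_0=1$ for $|q|\le2-3\tau/4$, $\chi_0=0$ for $|q|\ge2-\tau/2$, and $\chi_\pm=0$ for $\pm q\ge0$. On $\cW$ put
\begin{equation}\label{y}
y=\chi_-u_-+\chi_0\Im(z\phi)+(-1)^n|z_\infty|\chi_+u_+,
\end{equation}
and put $y=0$ elsewhere. This truncation causes errors $\ord(\ee^{-c\mu})$, which we omit in norm estimates. On $\cB$ we have $|y(k)|+|y(k+1)|\asymp h^{1/2}$. Together with \eqref{env} this gives $\|y\|\asymp1$.

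\begin{lemma}\label{lem:glue}
Except at the two end points of $\cW\cap\mathbb Z$, the vector $r=(H+\chi v)y$ is given by the right-hand side of \eqref{res}, with $b_0,b_1$ independent of $v$.
\end{lemma}

\begin{proof}
Where $\chi_\pm=1$ this is Proposition \ref{prop:local}. Where $\chi_0=1$, the product $\phi\,\delta z$ is real, so $y(k-1)=\Im(z(k)\phi(k-1))$. Hence
\[
r(k)=\Im\bigl(z(k)(H\phi)(k)\bigr)+(\chi vy)(k)\Bigl(1-a(k)\Im\bigl(\overline{\phi(k)}\phi(k+1)\bigr)\Bigr).
\]
Expansion about $k+\frac12$ shows that the last bracket is $\ord(h^2)$. Now apply \eqref{res} to $\phi$, using that the $b_i$ are real and $\delta z=\ord(h)$.

In the left transition zone $\chi=0$ and $z=1$, so
\[
r=\chi_-Hu_-+\chi_0H\Im\phi+[H,\chi_-](u_--\Im\phi).
\]
Here $[H,\chi_-]=A\,(\partial_x\chi_-)(S^{-1}-S)+\ord(h)$, and $A\,\partial_x\chi_-$ is regular. We have $\phi(k\pm1)=\ee^{\pm\ii\xi}\phi(k)(1+\ord(h))$. So by \eqref{match} the commutator term is $h\Im(m\phi)+\ord(h^{5/2})$ with $m$ regular. Since $\sin\xi\ge c$, we can write $m=m_0+m_1\ee^{\ii\xi}$ with $m_0,m_1$ real and regular. This gives the required form.

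The right transition zone is treated in the same way with $z_\infty\phi$ in place of $\phi$, because \eqref{quant} gives $(-1)^n|z_\infty|\ee^{\ii\pi I(\lambda)}=z_\infty$.
\end{proof}

For a trigonometric polynomial $b=\sum_lb_l(s,q)\ee^{\ii l\xi}$ with smooth coefficients, put $\Op(b)=\sum_lb_l(s,q(\Lambda))S^{-l}$. In such symbols $q$ and $\xi$ are independent variables. Let $b^0=b_0+b_1\ee^{\ii\xi}$, with $b_0,b_1$ from Lemma \ref{lem:glue}.

The bound \eqref{env} holds for $y$ on all of $\cW$. For $p=2$ it gives $\sum\varpi y^2=\ord(\mu^{1/3})$ and $\sum\varpi^2y^2=\ord(\mu)$, while $\varpi=1$ for $p=3$. As $\varepsilon^2\mu=\ord(\varepsilon)$, we obtain
\begin{equation}\label{r}
\|r\|^2=\ord(h^2+\varepsilon),\qquad\av{y,r}=h\av{y,\Op(b^0)y}+\ord(h^2+\cE).
\end{equation}

\subsection{Three lemmas}
Operator estimates below are understood on vectors supported in $\cW$. For $0<\omega<2\pi$ and $q^2\neq q_\omega^2$ put
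\[
w_\pm^\omega(q,\xi)=\frac1{q_\omega^2-q^2}\Bigl(\frac{q+q_\omega\cos(\xi+\frac\omega2)}2\mp\frac{q_\omega^2\sin(\xi+\frac\omega2)}{4\sin\frac\omega2}\Bigr).
\]
Direct computation gives
\begin{equation}\label{bezout}
(2\cos(\xi+\omega)-q)\,w_+^\omega+(2\cos\xi-q)\,w_-^\omega=1,\qquad w_\pm^\omega(-q,\xi+\pi)=-w_\pm^\omega(q,\xi).
\end{equation}

\begin{lemma}\label{lem:W}
Let $b$ vanish near $q=\pm q_\omega$, and put $W_\pm=A^{-1}\ee^{\ii\omega\Lambda}\Op(bw_\pm^\omega)=\ord(h)$. There is a symbol $\tilde b$ such that
\[
HW_++W_-H=\ee^{\ii\omega\Lambda}\bigl(\Op(b)+h\Op(\tilde b)\bigr)+\ord(h^2+\varepsilon).
\]
\end{lemma}

\begin{proof}
We have $H=A(T-q)+\frac s2(S^{-1}-S)+\ord(\eta)$. Move all shifts to the right. If $G$ is a smooth function of $(hA,q)$, then $G(k+l)=G(k)+lG'(k)+\ord(h^2)$ with $\mu G'$ regular. The principal terms add up to $\ee^{\ii\omega\Lambda}\Op(b)$ by \eqref{bezout}. The terms of order $h$ have regular coefficients, and $h\eta=\varepsilon$.
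\end{proof}

Let $\cM_s(b)$ be the mean of $b(s,2\cos\xi,\xi)$ with respect to the probability measure on $[0,2\pi]$ proportional to $\dd\xi/(1+2s\cos\xi)$.

\begin{lemma}\label{lem:mean}
For each symbol $b$ and each $\omega\notin2\pi\mathbb Z$,
\[
\av{y,\ee^{\ii\omega\Lambda}\Op(b)y}=\ord(h^{1/2}),\qquad\av{y,\Op(b)y}=\cM_s(b)\|y\|^2+\ord(h^{1/2}+\eta).
\]
\end{lemma}

\begin{proof}
Let $u$ be given by \eqref{y} with $z$ and $z_\infty$ replaced by $1$. Then $\|y-u\|=\ord(h^{1/2})$, so we may work with $u$. By \eqref{match} and \eqref{quant}, $u=\Im\phi+\ord(h)$ for $q$ in compact subsets of $(-2,2)$. Since $[H,\chi_\pm]=\ord(1)$, the argument leading to \eqref{r} gives $\|Hu\|=\ord(h^{1/2})$.

For the first estimate, take $\omega\in(0,2\pi)$. Split $b$ into a part vanishing near $q=\pm q_\omega$ and a part supported in $|q|<2$. The first part contributes $\ord(h)$ by Lemma \ref{lem:W}. Up to $\ord(h^{1/2})$, the second contributes a sum
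\[
\sum_k\ee^{\ii\omega k}\bigl(g_0+g_1\ee^{2\ii\theta}+g_2\ee^{-2\ii\theta}\bigr)(k),\qquad\|g_i\|_\BV=\ord(h).
\]
By \eqref{vdC} this is $\ord(h^{1/2})$.

For the second estimate, note that $a(k)-a(k-l)=ls+\ord(|l|\eta)$ when $k$ and $k-l$ are within distance $1$ of $\cW$. Hence
\[
\av{u,[H,S^l]u}=l\,\av{u,S^l(1+sT)u}+\ord(|l|\eta).
\]
The left-hand side is $\ord(h^{1/2})$. So $\av{u,S^l(1+sT)u}=\ord(h^{1/2}+\eta)$ uniformly in $l\ne0$. For a smooth function $m(\xi)$, expand $m/(1+2s\cos\xi)$ in a Fourier series. This proves the estimate for the Fourier multiplier $m$.

It remains to show that $b_l(s,q)u=b_l(s,T)u+\ord(h)$, where we may take $b_l$ compactly supported in $q$. We have $\|(T-q)u\|=\ord(h)$ and $q'=\ord(h)$. So Duhamel's formula gives $\|(\ee^{\ii tT}-\ee^{\ii tq})u\|\le Ch(|t|+t^2)$. Fourier inversion completes the proof.
\end{proof}

\begin{lemma}[Kato--Temple]\label{lem:KT}
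Let $L$ be self-adjoint, $\|x\|=1$ and $\|(L-\lambda)x\|\le\rho\le c/2$. Suppose that $\lambda'$ is the only point of the spectrum of $L$ in $[\lambda-c,\lambda+c]$. Then $|\lambda'-\av{x,Lx}|\le8\rho^2/c$.
\end{lemma}

\begin{proof}
We have $|\lambda'-\lambda|\le\rho$, so $\|(L-\lambda')x\|\le2\rho$. Moreover $|t|\le2t^2/c$ on the spectrum of $L-\lambda'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quasi}}

\emph{Step 1.} Put
\[
W_\pm=A^{-1}\sum_{\omega\in\Omega}c_\omega\ee^{\ii\omega\Lambda}\Op\bigl((1-\chi)w_\pm^\omega\bigr),\qquad\tilde y=y-W_+y .
\]
By Lemma \ref{lem:W}, $HW_++W_-H=(1-\chi)v+hB+\ord(h^2+\varepsilon)$, where $B$ is a sum of terms $\ee^{\ii\omega\Lambda}\Op(\tilde b)$ with $\omega\in\Omega$. Since $Hy=r-\chi vy$,
\begin{equation}\label{Jy}
(J-\lambda)\tilde y=r+W_-r-hBy-(W_-\chi v+vW_+)y+\ord(h^2+\varepsilon).
\end{equation}
With \eqref{r} this proves the first estimate of the proposition.

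\step2 By \eqref{hA}, up to $\ord(h^2+\varepsilon)$ the operator $W_-\chi v+vW_+$ equals
\[
h\sum_{\omega,\omega'}c_\omega c_{\omega'}\ee^{\ii(\omega+\omega')\Lambda}\Op\bigl((1+sq)\,b_{\omega,\omega'}\bigr),\qquad b_{\omega,\omega'}=(1-\chi)\bigl(\chi w_-^\omega(q,\xi+\omega')+w_+^\omega(q,\xi)\bigr).
\]
Since $\chi$ is even, \eqref{bezout} shows that $b_{\omega,\omega'}(2\cos\xi,\xi)$ changes sign under $\xi\to\xi+\pi$. The factor $1+sq$ cancels the density in $\cM_s$, so $\cM_s((1+sq)b_{\omega,\omega'})=0$. Now take the scalar product of \eqref{Jy} with $\tilde y=y+\ord(h)$. Using \eqref{r} and Lemma \ref{lem:mean}, we get
\begin{equation}\label{ray}
\av{\tilde y,(J-\lambda)\tilde y}=h\,\cM_s(b^0)\|\tilde y\|^2+\ord(h^{3/2}+\cE).
\end{equation}

\step3 We show that $\cM_s(b^0)=0$ for every $|s|\le s_0$. Once the cut-offs are fixed, this number depends only on $s$. We may therefore compute it on any example satisfying \eqref{local}.

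Fix $s$, let $\mu_0\to\infty$, and take $A(x)=\mu_0+sx$, $a(k)=A(k+\frac12)$ and $v=0$. Let $L$ be the corresponding self-adjoint Jacobi operator on $l^2(\mathbb Z)$. Put $m=1+2s\cos\xi$, so that $K=(\lambda-2\mu_0\cos\xi)/m$. The Fourier transform turns $L$ into
\[
\ii\,(m\,\partial_\xi+\tfrac12m')+2\mu_0\cos\xi
\]
on the circle. The solutions of its eigenvalue equation are the multiples of $m^{-1/2}\exp(-\ii\int K\,\dd\xi)$. Hence the spectrum of $L$ is exactly $\{\lambda:I(\lambda)\in\mathbb Z\}$, an arithmetic progression with step $\sqrt{1-4s^2}$.

Choose $n=0$ and $\lambda$ with $I(\lambda)=0$. Then $\mu=\mu_0\sqrt{1-4s^2}$, and \eqref{local} holds with $\varepsilon=0$. Condition \eqref{quant} holds because $z=1$. So Steps 1 and 2 apply to $L$, and $\lambda$ is an exact eigenvalue. Lemma \ref{lem:KT} and \eqref{ray} give $h\cM_s(b^0)=\ord(h^{3/2})$. Letting $\mu_0\to\infty$ we find $\cM_s(b^0)=0$. \qed

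\section{Numbering of the eigenvalues}\label{sec:5}
\subsection{Plan of Section \ref{sec:5}}
For $v=0$ we count sign changes. We then switch on $v$ in finitely many small steps. This is the reason why no condition like \eqref{H1} is needed.

\subsection{Main result}

\begin{proposition}\label{prop:label}
$\lambda_n(J)=\ell(n)+\osmall(1)$.
\end{proposition}

We use Sturm's oscillation theorem \cite[Ch.~4]{Te} in the following form. Let a Jacobi operator on $l^2(\mathbb N^*)$ have positive off-diagonal entries, be bounded below and have compact resolvent. If $y$ is its $m$-th eigenvector, then $(-1)^ky(k)$ has exactly $m-1$ sign changes, zero entries being omitted.

\begin{proof}
In Steps 1 and 2 we take $v=0$, $\lambda=\ell(n)$, and $y$ as in \eqref{y}.

\step1 We turn $y$ into an exact eigenvector of a nearby matrix. Let $k_0$ be the last integer with $q(k_0)\ge2+\tau/2$. For all $1\le k\le k_0$ we have $\lambda-k\ge(1+c)(a(k)+a(k-1))$. So the maps
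\[
R\mapsto\frac{a(k)}{\lambda-k-a(k-1)R}
\]
send $[0,1]$ into $(0,1]$, and for $k\in\cW$ they are contractions with constant at most $1-c'$.

Let $y^-$ solve $Hy^-=0$ with $y^-(0)=0$ and $y^-(1)=1$. It is positive on $[1,k_0]$, and these maps send $y^-(k-1)/y^-(k)$ to the next ratio. By \eqref{airy} and \eqref{res}, for $k\le k_0$ in $\cW$ the ratios of $u_-$ lie in $[0,1]$ and obey the same recursion up to $\ord(h^2)$. There are $\asymp\mu$ such indices, so the two ratios at $k_0$ differ by $\ord(h^2)$. On $[1,k_0]$ we replace $y$ by the multiple of $y^-$ with the same value at $k_0$. This changes $(Hy)(k_0)$ by $\ord(h)|y(k_0)|$.

On the right we argue in the same way with the ratios $-y(k+1)/y(k)$ and the backward maps $R\mapsto a(k-1)/(k-\lambda-a(k)R)$. They preserve $[0,(1+c)^{-1}]$, so by compactness they have an infinite orbit in this interval. This orbit defines an alternating, exponentially decreasing exact solution, which we use as the right tail of $y$.

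Since $\varepsilon\varpi=\ord(h^{1/3})$, Lemma \ref{lem:glue} shows that the new vector satisfies
\[
(Hy)(k)=\rho_0(k)y(k)+\rho_1(k)y(k+1),\qquad k\ge1,
\]
with real $\rho_i=\ord(h^{1/3})$ supported in $\cW$. Let $\tilde J$ be the Jacobi matrix with diagonal entries $k-\rho_0(k)$ and off-diagonal entries $\sqrt{a(k)(a(k)-\rho_1(k))}$. Multiplying $y$ by a positive, eventually constant sequence gives an eigenvector of $\tilde J$ with eigenvalue $\lambda$. Moreover $\|\tilde J-J^0\|=\ord(h^{1/3})$.

\step2 Choose an integer $k_*=\lambda+\ord(1)$ with $|\sin\theta(k_*)|\ge c$. The vector $y$ is positive up to $x_-$. Where $y=u_-$, its sign changes correspond one to one to the zeros of the Airy function in \eqref{airy}. Indeed these zeros are more than one unit apart. The $j$-th of them has $\theta=j\pi+\osmall(1)$ as $j\to\infty$. Further right, $y=|\phi|(\sin\theta+\ord(h))$, and the increments of $\theta$ lie in a compact subset of $(0,\pi)$.

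So $y$ has $\lfloor\theta(k_*)/\pi\rfloor$ sign changes on $[1,k_*]$. In the same way $(-1)^ky(k)$ has $\lfloor\theta_+(k_*)/\pi\rfloor$ sign changes on $[k_*,\infty)$. By \eqref{theta}, the total for $(-1)^ky(k)$ is
\[
k_*-1-\lfloor\theta(k_*)/\pi\rfloor+\lfloor\theta_+(k_*)/\pi\rfloor=n-1.
\]
Hence $\lambda_n(\tilde J)=\ell(n)$. The min-max principle gives $\lambda_n(J^0)=\ell(n)+\osmall(1)$.

\step3 Let $J^t=J^0+tv$. Choose $c_0>0$ with $\ell(n+1)-\ell(n)\ge c_0$ for large $n$. Suppose that the proposition holds for $J^t$, and let $|t'-t|\,\|v\|_\infty\le c_0/3$. By the min-max principle, $|\lambda_m(J^{t'})-\ell(m)|\le c_0/2$ for large $m$. So for large $n$, every eigenvalue of $J^{t'}$ other than the $n$-th is at distance at least $c_0/2$ from $\ell(n)$.

Proposition \ref{prop:quasi}, applied to $t'v$, provides an eigenvalue of $J^{t'}$ at distance $\osmall(1)$ from $\ell(n)$. It must be the $n$-th, so the proposition holds for $J^{t'}$. Finitely many such steps lead from $t=0$ to $t=1$.
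\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:6}

By Proposition \ref{prop:label}, $\lambda_n(J)$ is the only eigenvalue within distance $c_0/2$ of $\lambda_n^*$. So Proposition \ref{prop:quasi} and Lemma \ref{lem:KT} give
\[
\lambda_n(J)=\lambda_n^*+\ord(h^{3/2}+\cE).
\]
It remains to compute $\Delta=\lambda_n^*-\ell(n)=\ord(h^{1/2})$ from \eqref{quant}.

From $\partial_\lambda K=(1+2A'(K)\cos\xi)^{-1}$ we get $I''=\ord(\varepsilon)$ and $\Phi_\omega''=\ord(\varepsilon)$. Since $\partial_\xi K=2A(K)\sin\xi\;\partial_\lambda K$, the amplitude in \eqref{f} has logarithmic derivative $\ord(h)$. With the right-hand sides evaluated at $\ell(n)$, it follows that
\[
I(\lambda_n^*)-n=I'\Delta+\ord(h^2),\qquad\overline{\sigma_\omega(\lambda_n^*)}=-\pi I'f_\omega\,(1+\ii\Phi_\omega'\Delta)+\ord(h^{3/2}).
\]
Insert this and Proposition \ref{prop:z} into \eqref{quant}, and divide by $\pi I'$:
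\[
\Delta=\rr_1-\Delta\sum_\omega\Phi_\omega'\Im f_\omega+\pi I'\,\rr_1\sum_\omega\Im f_\omega-\pi I'\sum_{\omega<\omega'}\Im(f_\omega\bar f_{\omega'})+\ord(h^{3/2}\ln\mu+\cE).
\]
In particular $\Delta=\rr_1+\ord(h+\cE)$. Substituting this on the right gives
\[
\Delta=\rr_1+\rr_2+\ord(h^{3/2}\ln\mu+\cE).
\]
Since $\mu\asymp n^\gamma$ and $\varepsilon\asymp n^{-\beta}$, this proves \eqref{E4}. \qed

\section{End of the proof of Theorem \ref{thm:1}}\label{sec:7}
\subsection{Plan of Section \ref{sec:7}}
Part (b) follows from two examples, one for each term of the remainder in \eqref{E3}. Part (c) is a Taylor expansion. Throughout, $\beta=2-\gamma$. By Remark (i) we may use any interpolant satisfying \eqref{interp}.

\subsection{The term $n^{-\gamma}$}
Let $\gamma<1$, $a(k)=k^\gamma$ and $v(k)=2\cos(2\pi k/3)$. Then (A$_3$) holds, and the remainder in \eqref{E4} is $\osmall(n^{-\gamma})$. So it suffices to show that $\rr_2(n)$ is not $\osmall(n^{-\gamma})$.

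Since $A'\to0$, we have $I'\to1$ and $\Phi_\omega'\to\omega$. Thus
\[
f_{2\pi j/3}(\ell(n))=(1+\osmall(1))\,\varrho\,\ee^{\ii\alpha_j},\qquad j=1,2,
\]
with $\varrho^2=(\sqrt3\,\pi n^\gamma)^{-1}$ and $\alpha_j=\Phi_{2\pi j/3}(\ell(n))+\frac\pi4$. Formula \eqref{r2} gives
\begin{align*}
\varrho^{-2}\rr_2(n)&=\tfrac\pi3(\cos\alpha_1+\cos\alpha_2)(\sin\alpha_1-\sin\alpha_2)-\pi\sin(\alpha_1-\alpha_2)+\osmall(1)\\
&=\tfrac\pi3\bigl(\cos(\alpha_1+\alpha_2)-2\bigr)\sin(\alpha_1-\alpha_2)+\osmall(1).
\end{align*}
When $n$ increases by $1$, the angle $\alpha_1-\alpha_2$ changes by $-2\pi/3+\osmall(1)$. Hence $|\rr_2(n)|+|\rr_2(n+1)|\ge cn^{-\gamma}$ for all large $n$. This proves (b) for $\gamma\le6/7$. It also shows that the remainder $\ord(n^{-\gamma})$ for smooth entries is optimal for every $\gamma<1$.

\subsection{The term $n^{4\gamma/3-2}$}
Let $6/7<\gamma\le1$ and $v=0$. Start from $A^\circ(x)=\frac14(x-\frac12)^\gamma$ and the matrix $J^\circ$ with entries $A^\circ(k+\frac12)$. For $n=j!$ with $j$ large, let $\lambda=\ell(n)$, $\mu$, $\varepsilon$, $x_\pm$ and $y$ be the objects attached to $J^\circ$. The windows belonging to different $j$ are disjoint.

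Fix a nonzero $\vartheta\in C_0^\infty(1,2)$ with $\vartheta\ge0$. For each large $j$ add to $A^\circ$ the bump
\[
\varepsilon\mu^{2/3}\,\vartheta\bigl(\mu^{-1/3}(x_--x)\bigr).
\]
Call the result $A$, and put $a(k)=A(k+\frac12)$. The bump has first derivative $\ord(n^{4\gamma/3-2})$ and second derivative $\ord(n^{\gamma-2})$, so \eqref{A0} and \eqref{H2} hold. Since $A=A^\circ$ on $[x_-,x_+]$, the value $\ell(j!)$ is unchanged.

By \eqref{airy}, $y$ is positive and $\asymp\mu^{-1/3}$ on the support of the bump. Therefore
\[
\|(J-J^\circ)y\|^2=\ord(\varepsilon^2\mu)=\ord(\varepsilon),\qquad\av{y,(J-J^\circ)y}\asymp\varepsilon\mu^{1/3}.
\]
Apply Proposition \ref{prop:quasi} to $J^\circ$ with $p=3$; here $\tilde y=y$. Then apply Proposition \ref{prop:label} and Lemma \ref{lem:KT} to $J$. Since $h^{3/2}+\varepsilon=\osmall(\varepsilon\mu^{1/3})$, we obtain
\[
\lambda_n(J)-\ell(n)\asymp\varepsilon\mu^{1/3}\asymp n^{4\gamma/3-2}\qquad\text{for }n=j!.
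\]
This completes the proof of (b).

\subsection{The case $\gamma\le1/2$}
With $A$ and $A'$ evaluated at $\lambda\asymp n$, hypothesis \eqref{H2} gives
\[
K=\lambda-2A\cos\xi+4AA'\cos^2\xi+\ord(n^{3\gamma-2}),\qquad I=\lambda+2AA'+\ord(n^{3\gamma-2}).
\]
In particular $\ell(n)=n+\ord(1)$. At $\lambda=\ell(n)$ we therefore have $A=a(n)+\ord(n^{\gamma-1})$ and $A'=\delta a(n)+\ord(n^{\gamma-2})$. Since $3\gamma-2\le\gamma-1\le-\gamma$,
\begin{align*}
\ell(n)&=n+a(n-1)^2-a(n)^2+\ord(n^{-\gamma}),\\
\Phi_\omega&=\omega n-4a(n)\sin\tfrac\omega2+2a(n)\delta a(n)\sin\omega+\ord(n^{-\gamma}),\\
f_\omega&=c_\omega\bigl(2\pi a(n)\sin\tfrac\omega2\bigr)^{-1/2}\ee^{\ii\Phi_\omega+\ii\pi/4}\,(1+\ord(n^{-\gamma})).
\end{align*}
Writing $\rr_1=\frac12\sum_\omega(f_\omega+\bar f_{2\pi-\omega})$ turns \eqref{E3} into \eqref{Esmall}. \qed

\end{document}
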